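\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\na}{\nabla}
\newcommand{\dd}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ut}{e^{it\Delta}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Almost sure scattering in the energy space]{Almost Sure Scattering of Mass-Subcritical Hartree and Schr\"odinger Equations in the Energy Space}
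\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove almost sure scattering for the defocusing Hartree equation with potential $|x|^{-\gamma}$ in dimensions $d\geq3$, in the whole short-range mass-subcritical regime $1<\gamma<2$. The initial datum is the randomisation of an arbitrary function in $L^2$ or $H^1$, and scattering holds in the same space. No smallness, symmetry or spatial weight is assumed. The randomisation consists of sign changes in two orthonormal bases and alters neither regularity nor decay. The same result holds for the power nonlinearity $|u|^pu$ with $3/d<p<4/d$. The main tool is a probabilistic dispersive estimate which is uniform over a class of potentials, so that the potential may depend on the random data.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper concerns the defocusing Hartree equation in dimension $d\geq3$,
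\begin{equation}\label{H}
\begin{cases}
(i\dd_t+\Delta)u=(|x|^{-\gamma}*|u|^2)u,\qquad 1<\gamma<2,\\
u(0)=f\in L^2(\R^d),
\end{cases}
\end{equation}
and its local counterpart
\begin{equation}\label{NLS}
(i\dd_t+\Delta)u=|u|^pu,\qquad 2/d<p<4/d.
\end{equation}
The upper bounds on $\gamma$ and $p$ make the equations mass-subcritical, so all $L^2$ solutions are global. The lower bounds make them short-range, so one may ask whether the solutions behave like free waves for large times.

For $2<\gamma<\min\{4,d\}$, every $H^1$ solution of the Hartree equation scatters, by Ginibre--Velo \cite{GV00}. For $\gamma=2$, every $L^2$ solution scatters, by recent work of Ma--Miao--Rosenzweig--Zheng \cite{MMRZ}. For $\gamma<2$, however, mass and energy are both supercritical for the scattering problem. Scattering in $L^2$ is known for data of finite variance, that is, with $xf\in L^2$. This is due to Hayashi--Tsutsumi \cite{HT} and Hayashi--Ozawa \cite{HO}, following the work of Tsutsumi--Yajima \cite{TY} on \eqref{NLS}; see also \cite{BGTV}. For large data in $L^2$ or $H^1$ with no weight, we know of no scattering theorem for \eqref{H}, deterministic or probabilistic. Lee \cite{Lee} surveys this gap and shows, for $4/3<\gamma<2$, that the scattering map has no $C^3$ extension to $L^2$.

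For \eqref{NLS}, almost sure scattering was proved by Burq--Thomann \cite{BT} in dimension one and by Latocca \cite{Lat} for radial data, using Gaussian measures supported just below $L^2$. The closest earlier result is that of Shen--Wu \cite{SW}, who obtain almost sure $L^2$ scattering for all $2/d<p<4/d$. They modify the physical space randomisation of Murphy \cite{Mur} by using cubes of side $|x|^{-j}$ for a sufficiently large integer $j\geq1$. This destroys regularity. Indeed, Poincar\'e's inequality on each cube gives $\EE\|\na f^\omega\|_2^2\gtrsim\|\jb x^jf\|_2^2$, so their Gaussian data have finite energy only when they already have finite variance.

Our aim is to solve the almost sure scattering problem for \eqref{H}, both in $L^2$ and in the energy space, with a randomisation that leaves regularity and decay unchanged.

\subsection{Main Results}
The randomisation $f\mapsto f^\omega$ is defined in Section \ref{sec:rand}. For every $\omega$ it is a unitary map of $L^2(\R^d)$, and
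\begin{equation}\label{equiv}
\|f^\omega\|_{H^s}\sim\|f\|_{H^s},\qquad \|\jb x^sf^\omega\|_2\sim\|\jb x^sf\|_2,\qquad 0\leq s\leq1.
\end{equation}
In particular, if $f$ lies in no weighted space $L^2(\jb x^{2s}dx)$ with $s>0$, then neither does $f^\omega$.

\begin{theorem}\label{thm1}
Let $d\geq3$, $1<\gamma<2$ and $f\in L^2(\R^d)$. There is $c=c(\gamma)>0$ such that for almost every $\omega$, the solution of \eqref{H} with $u(0)=f^\omega$ satisfies
\[
\|u(t)-\Ut u_\pm\|_{2}\leq C_\omega|t|^{-c},\qquad \pm t\geq1,
\]
for some $u_\pm\in L^2(\R^d)$. If $f\in H^1(\R^d)$, then almost surely $u_\pm\in H^1(\R^d)$ and
\[
\lim_{t\to\pm\infty}\|u(t)-\Ut u_\pm\|_{H^1}=0.
\]
\end{theorem}

\begin{theorem}\label{thm2}
Let $d\geq3$ and $3/d<p<4/d$. Then the conclusions of Theorem \ref{thm1} hold for \eqref{NLS}, with $c=c(d,p)>0$.
\end{theorem}

\begin{remark}
The condition $\gamma>1$ is sharp. For $\gamma\leq1$, no nonzero solution of finite energy and variance is asymptotically free \cite{HT}, and this class of data is preserved by the randomisation.
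\end{remark}

\begin{remark}
Theorem \ref{thm2} covers all mass-subcritical powers above the Strauss exponent, and goes below that exponent when $d\geq4$. We do not reach $2/d<p\leq3/d$. Nor do we decide whether \emph{every} $H^1$ solution of \eqref{H} scatters.
\end{remark}

We write $u=W+v$, where $W$ is a linear wave carrying the data, and estimate the pseudoconformal energy of $v$ as in \cite{SW}. Energies of this type were used for the energy-critical equation in \cite{DLM}. We also use a technique of Spitz \cite{Sp}, extended to non-smooth nonlinearities by Marsden \cite{Mar}: several randomisations are combined so that the energy increment can be closed by Gr\"onwall's inequality, without a Morawetz estimate.

The main difficulty is to reach $\gamma$ near $1$. Our scattering criterion needs $\|(x+2it\na)v\|_2$ to grow more slowly than $t^{1/2}$. If $W$ is the free wave, the expected growth is $t^{2-\gamma}$, which suffices only for $\gamma>3/2$. We therefore let $W$ evolve in a regularisation of the true Hartree potential. Adapted linear evolutions appear in Bringmann \cite{Bri} and Deng--Nahmod--Yue \cite{DNY}, where the potential is independent of the random coefficients on which it acts. Here there is no such independence. Instead we estimate $W$ simultaneously for all potentials generated by densities of bounded mass.

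To do so, we write the propagator as an average of products containing a Poisson number of small multipliers. Representations of this kind are used in quantum simulation, see Campbell \cite{Cam} and Granet--Dreyer \cite{GD}. Our products have far fewer parameters than the data have random signs, so concentration of measure controls all the averages at once.

Sections \ref{sec:prelim} and \ref{sec:spaces} contain preliminaries. We prove a scattering criterion in Section \ref{sec:cond} and the energy bounds in Section \ref{sec:energy}; both sections are deterministic. The probabilistic estimates are in Section \ref{sec:prob}, and Section \ref{sec:proof} completes the proofs.

\subsection{Randomisation Procedure}\label{sec:rand}
Let
\[
\psi_\la(x)=N^{d/2}\psi^{e}(Nx-k),\qquad \la=(N,k,e),
\]
be the inhomogeneous Meyer wavelet basis of $L^2(\R^d)$ \cite{Mey}. Here $N\in\{1,2,4,\dots\}$, $k\in\Z^d$ and $e\in\{0,1\}^d$, with $e\neq0$ unless $N=1$. The basis is orthonormal, and the $\psi^e$ are real Schwartz functions with compactly supported Fourier transforms. We write $N_\la=N$ and $x_\la=k/N$. For a sequence of signs $X=(X_\la)$, set
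\[
T_Xf=\sum_\la X_\la\jb{f,\psi_\la}\psi_\la.
\]
Let $\omega=(X,X')$ consist of independent uniform signs, and let $\mathcal F$ be the unitary Fourier transform. We define
\begin{equation}\label{rand}
f^\omega:=T_X\,\mathcal F^{-1}T_{X'}\mathcal Ff.
\end{equation}
Property \eqref{equiv} is proved in Appendix \ref{appB}.

Call a sequence $(c_\la)\in\ell^2$ \emph{flat} if
\begin{equation}\label{flat}
|c_\la|\lesssim_\ep(N_\la\jb{x_\la})^{-d/2+\ep}\qquad\text{for every }\ep>0.
\end{equation}
The signs $X'$ serve only to make the wavelet coefficients flat (Lemma \ref{lem:flat}). Both main theorems then follow from the next statement.

\begin{theorem}\label{thm3}
Let $(c_\la)$ be flat. The conclusions of Theorems \ref{thm1} and \ref{thm2} hold almost surely for $u(0)=\sum X_\la c_\la\psi_\la$. The $H^1$ conclusion holds whenever $\sum c_\la\psi_\la\in H^1$.
\end{theorem}

\begin{remark}
The signs may be replaced by independent standard Gaussians $g_\la$, since $(c_\la|g_\la|)$ is almost surely flat. For example, the smooth Gaussian field $\sum_kg_k\jb k^{-\sigma}\psi^0(x-k)$ scatters almost surely for every $\sigma>d/2$. This is exactly the condition for finite mass, whereas finite variance requires $\sigma>d/2+1$.
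\end{remark}

We group the coefficients into blocks $b=(R,N)$, with $R,N\in\{1,2,4,\dots\}$:
\[
\Lambda_b:=\{\la:N_\la=N,\ R\leq\jb{x_\la}<2R\},\qquad f_b:=\sum_{\la\in\Lambda_b}X_\la c_\la\psi_\la.
\]
Then $\#\Lambda_b\lesssim(RN)^d$, and flatness says that
\begin{equation}\label{sigma}
\sigma_b:=(RN)^{d/2}\max_{\Lambda_b}|c_\la|\lesssim_\ep(RN)^\ep.
\end{equation}

\subsection{Regularisation of the Potential}\label{sec:reg}
For $t\geq0$ we attach two lengths to each block:
\begin{equation}\label{lengths}
D=D_b(t):=R+Nt,\qquad \ell=\ell_b(t):=R^{-1/2}D.
\end{equation}
The first is the spatial extent of $\Ut f_b$. Note that $\ell\geq D^{1/2}\geq R^{1/2}\geq1$.

For $A\geq1$, let $\mathcal D_A$ be the set of measurable $\varrho:[0,\infty)\times\R^d\to[0,A]$ with $\int\varrho(t,y)\,dy\leq A$ for all $t$. Put $k_\ell(x):=\jb{x/\ell}^{-\gamma}$. Given $\varrho\in\mathcal D_A$, we define $\phi_b$ and $W_b$ by
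\begin{gather}
\phi_b(t,x):=\ell^{-\gamma}\int_{|y|\leq D^4}k_\ell(x-y)\varrho(t,y)\,dy,\label{phib}\\
(i\dd_t+\Delta)W_b=\phi_bW_b,\qquad W_b(0)=f_b.\label{Wb}
\end{gather}
Since $\gamma>1$, Minkowski's inequality gives
\begin{equation}\label{phibbound}
\|\phi_b\|_d\lesssim\ell^{1-\gamma}\leq D^{(1-\gamma)/2},\qquad\|\na\phi_b\|_d\lesssim\ell^{-\gamma}\leq D^{-\gamma/2}.
\end{equation}

\section{Notation and Preliminaries}\label{sec:prelim}
\subsection{Notation}
Implicit constants may depend on $d,\gamma,p,A$ and the fixed sequence $(c_\la)$, but not on $b$, $t$ or $\varrho$. All Lebesgue norms are spatial unless stated otherwise. For $0\leq\delta\leq d/2$ we write
\[
\|f\|_{[\delta]}:=\|f\|_{L^r},\qquad\text{where }\frac d2-\frac dr=\delta.
\]
These norms are log-convex in $\delta$, and $\|\phi f\|_2\leq\|\phi\|_{d/\delta}\|f\|_{[\delta]}$. We set $\Sigma^j:=H^j\cap L^2(\jb x^{2j}dx)$.

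\subsection{Properties of the Nonlinearities}
Let $\NN(u)$ denote the nonlinearity of \eqref{H} or \eqref{NLS}, and put $P(u):=\int\NN(u)\bar u\,dx\geq0$. Set $a:=\gamma$ for \eqref{H} and $a:=dp/2$ for \eqref{NLS}. Then
\begin{equation}\label{Pprop}
\Big|\int\NN(u)\bar z\Big|\leq P(u)+P(z),\qquad P(u+z)\lesssim P(u)+P(z).
\end{equation}
For \eqref{NLS} this is Young's inequality. For \eqref{H}, use $2|uz|\leq|u|^2+|z|^2$ and the positive definiteness of $|x|^{-\gamma}$. The H\"older and Hardy--Littlewood--Sobolev inequalities give
\begin{equation}\label{PSob}
P(z)\lesssim\|z\|_{[1]}^a\qquad\text{whenever }\|z\|_2\lesssim1.
\end{equation}

We use the following standard facts \cite[Chapters 4--7]{Caz}. Both equations are globally well-posed in $L^2$, mass is conserved, and the solution in $C([0,T];L^2)$ depends continuously on the datum. The spaces $H^1$ and $\Sigma^1$ are propagated continuously. Solutions of \eqref{NLS} with Schwartz data lie in $C(\R;\Sigma^2)\cap C^1(\R;L^2)$. Finally, with $J:=x+2it\na$, the $\Sigma^1$ solutions of \eqref{H} obey the pseudoconformal law \cite{GV80}
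\begin{equation}\label{pc}
\frac d{dt}\big(\|Ju\|_2^2+2t^2P(u)\big)=2(2-\gamma)tP(u).
\end{equation}

\subsection{Deterministic Estimates}
The operator $J=\Ut xe^{-it\Delta}$ commutes with $i\dd_t+\Delta$. For $t>0$, define the unitary map
\[
\LL_tf(\xi):=(2t)^{d/2}e^{-it|\xi|^2}f(2t\xi).
\]
If $V(t)=\LL_tv(t)$, direct calculation gives
\begin{gather}
\Big(i\dd_t+\frac{\Delta}{4t^2}\Big)V=\LL_t(i\dd_t+\Delta)v,\qquad i\na V=\LL_tJv,\qquad P(V)=(2t)^aP(v),\label{lens}\\
\mathcal F(e^{-it\Delta}v)=i^{d/2}e^{i\Delta/4t}V.\label{lens2}
\end{gather}
Sobolev's inequality for $V$ becomes
\begin{equation}\label{Sob}
\|v\|_{[1]}\lesssim t^{-1}\|Jv\|_2.
\end{equation}

\section{Function Spaces}\label{sec:spaces}
For a block $b$ and $j\leq d+1$, we equip $\Sigma^j$ with the norm
\[
\|h\|_{b,j}:=\sum_{|\alpha|+|\alpha'|\leq j}\|(x/R)^\alpha(\dd/N)^{\alpha'}h\|_2.
\]
Since $RN\geq1$, the operators $x/R$ and $\na/N$ are uniformly bounded from $\|\cdot\|_{b,j}$ to $\|\cdot\|_{b,j-1}$.

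\begin{lemma}\label{lem:block}
For all $\theta\in\ell^2(\Lambda_b)$, $t\geq0$ and $0\leq\delta\leq d/2$,
\[
\Big\|\sum_{\Lambda_b}\theta_\la\psi_\la\Big\|_{b,d+1}\lesssim\|\theta\|_{\ell^2},\qquad\|\Ut h\|_{[\delta]}\lesssim(RN/D)^\delta\|h\|_{b,d}.
\]
\end{lemma}
\begin{proof}
For $\la\in\Lambda_b$ we have $|x|/R\lesssim\jb{Nx-k}$. Hence
\[
|(x/R)^\alpha(\dd/N)^{\alpha'}\psi_\la|\lesssim N^{d/2}\jb{Nx-k}^{-d-1},
\]
and the first bound follows from Cauchy--Schwarz in $k$. For the second, we have
\[
\|\Ut h\|_\infty\lesssim\min\{\|\hat h\|_1,t^{-d/2}\|h\|_1\}\lesssim\min\{N,R/t\}^{d/2}\|h\|_{b,d}.
\]
Now use $\min\{N,R/t\}\leq2RN/D$ and interpolate with $L^2$.
\end{proof}

We next introduce notation for subpolynomial losses in time. Put $m(t):=\min\{t,1/t\}$. A measurable function $\Gamma\geq0$ is \emph{tame} if
\[
\int_0^\infty\Gamma(t)^qm(t)^\ep\,\frac{dt}t<\infty\qquad\text{for all }1\leq q<\infty,\ \ep>0.
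\]
Constants are tame, as are sums, products and positive powers of tame functions. We write $Z_1\preceq Z_2$ if $Z_1(t)\leq\Gamma(t)Z_2(t)$ for almost every $t$, with $\Gamma$ tame. If $0\leq Z\preceq\jb t^{-c}$, then
\begin{equation}\label{tameint}
\int_0^1Z\,dt<\infty,\qquad\int_T^{2T}Z\,dt\lesssim_{\Gamma,\ep}T^{1-c+\ep}\quad(T\geq1).
\end{equation}
A family $(\Gamma_b)$ of nonnegative measurable functions is \emph{admissible} if
\begin{equation}\label{adm}
\sum_b\Gamma_b(t)D_b(t)^{-c}\preceq\jb t^{-c}\qquad\text{for every }c>0.
\end{equation}

\begin{lemma}\label{lem:sum}
Let $\Gamma_b(t)\geq0$ be random variables, jointly measurable in $t$ and $\omega$. Suppose that
\begin{equation}\label{moments}
\|\Gamma_b(t)\|_{L^q_\omega}\lesssim_{q,\ep}(ND)^\ep\qquad\text{for all }q<\infty,\ \ep>0.
\end{equation}
Then $(\Gamma_b)$ is almost surely admissible.
\end{lemma}
\begin{proof}
We have $D\geq\jb t$ and $RN\leq ND\leq D^2/m$. Thus for $4\ep<c$,
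\[
(ND)^\ep D^{-c}\leq(RN)^{-\ep}m^{-2\ep}D^{4\ep-c}\lesssim(RN)^{-\ep}m^{-6\ep}\jb t^{-c}.
\]
Therefore $\jb t^c\sum_b\Gamma_bD^{-c}$ has $L^q_\omega$ norm $O_{q,\ep}(m^{-6\ep})$ for all $q$ and all small $\ep$. By Fubini's theorem it is almost surely tame. Since $D\geq\jb t$, it suffices to check \eqref{adm} for $c=1,\frac12,\frac13,\dots$.
\end{proof}

We will use Gr\"onwall's inequality in the following form. Let $Q\geq1$ be continuous on $[0,\infty)$ and locally absolutely continuous on $(0,\infty)$, with $Q(0)=1$. If $\Gamma$ is tame and $0<\eta<1$, then
\begin{equation}\label{Gron}
Q'\leq\big((1-\eta)\mathbf 1_{t\geq1}+\Gamma m^\eta\big)\frac Qt\quad\Longrightarrow\quad Q(t)\lesssim_{\Gamma,\eta}\jb t^{1-\eta}.
\end{equation}

\section{Conditional Scattering}\label{sec:cond}
The next criterion is a time-averaged form of the argument of Tsutsumi--Yajima \cite{TY}; see also \cite{SW}.

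\begin{proposition}[Conditional scattering]\label{prop:cond}
Let $u=W+v$ solve \eqref{H} or \eqref{NLS}, where $W,v\in C([1,\infty);\Sigma^1)$ and $(i\dd_t+\Delta)W=G$. Suppose that $\|W\|_2+\|v\|_2\leq C_0$ and that for some $\eta>0$ and all $T\geq1$,
\begin{equation}\label{criterion}
\int_T^{2T}\big(t^{-2}\|Jv\|_2^2+P(u)+P(v)+\|G\|_2\big)\,dt\leq C_0T^{-\eta}.
\end{equation}
Then for $1\leq t\leq t'$,
\begin{equation}\label{Cauchy}
\|e^{-it'\Delta}u(t')-e^{-it\Delta}u(t)\|_2\lesssim_{C_0,\eta}t^{-\eta/2}.
\end{equation}
\end{proposition}
\begin{proof}
Choose $t_*\in[T,2T]$ at which the integrand in \eqref{criterion} is at most $C_0T^{-1-\eta}$. Put $V=\LL_tv$, $V_*=V(t_*)$ and $z=\LL_t^{-1}(V-V_*)$. For $t\in[T,2T]$, \eqref{Pprop} and \eqref{lens} give $P(z)\lesssim P(v(t))+P(v(t_*))$. Using \eqref{lens} again,
\[
\Big|\frac d{dt}\|V-V_*\|_2^2\Big|\lesssim t^{-2}\|\na V\|_2\|\na V_*\|_2+\Big|\int\NN(u)\bar z\Big|+\|G\|_2\|z\|_2.
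\]
By \eqref{Pprop} and \eqref{criterion}, the right hand side has integral $O(T^{-\eta})$ over $[T,2T]$. Hence, on this interval,
\[
\|e^{i\Delta/4t}V(t)-V_*\|_2\lesssim\|V(t)-V_*\|_2+T^{-1/2}\|\na V_*\|_2\lesssim T^{-\eta/2}.
\]
By \eqref{lens2}, the oscillation of $e^{-it\Delta}v$ on $[T,2T]$ is $O(T^{-\eta/2})$ in $L^2$. That of $e^{-it\Delta}W$ is $O(T^{-\eta})$, by Duhamel's formula. Summing over dyadic intervals gives \eqref{Cauchy}.
\end{proof}

\section{Energy bound}\label{sec:energy}
In this section the signs are fixed, $\BB$ is a finite set of blocks, and $u$ is the solution with Schwartz datum $\sum_{b\in\BB}f_b$. Thus $\|u\|_2\leq\|c\|_{\ell^2}$. Constants and tame functions may depend on the admissible family in the hypotheses, \emph{but not on $\BB$}.

\subsection{The Hartree Equation}
Fix the exponents
\begin{equation}\label{exponents}
\kappa:=\frac{\gamma-1}4,\qquad\eta:=\frac{\min\{\kappa,2-\gamma\}}5,\qquad\delta_0:=\gamma-1+\eta,\qquad\delta_1:=\frac32-\eta.
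\end{equation}
Note that $\kappa<\delta_0<1$. Let $\varrho(t,y)$ be the average of $|u(t)|^2$ over the unit ball centred at $y$. Then $\varrho\in\mathcal D_A$, with $A$ depending only on $d$ and $\|c\|_{\ell^2}$. Define $W_b$ by \eqref{phib}--\eqref{Wb}, and set
\[
W:=\sum_{b\in\BB}W_b,\qquad v:=u-W,\qquad\phi:=|x|^{-\gamma}*|u|^2.
\]

\begin{theorem}\label{thm:energyH}
Let $(\Gamma_b)$ be admissible. Suppose that for every $t>0$ and $b\in\BB$,
\begin{equation}\label{hyp1}
\|W_b\|_{[1]}\leq\Gamma_bD^{-1},\qquad\|\jb xJW_b\|_2\leq\Gamma_bD^2,
\end{equation}
and that $JW_b=Z_b^0+Z_b^1$ with
\begin{equation}\label{hyp2}
\|Z_b^0\|_{[\delta_0]}\leq\Gamma_bD^{-\kappa},\qquad\|Z_b^1\|_{[\delta_1]}\leq\Gamma_bRD^{-\delta_1}.
\end{equation}
Then $E(t):=\|Jv\|_2^2+2t^2P(u)\lesssim\jb t^{1-\eta}$ for all $t\geq0$.
\end{theorem}

Put $Q:=E+(1+t)^{1-\eta}$ and $Y:=Q^{1/2}/t$. By \eqref{adm} and \eqref{hyp1} we have $\|W\|_{[1]}\preceq\jb t^{-1}$. Together with \eqref{Sob}, this gives
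\begin{equation}\label{uY}
\|u\|_{[1]}\preceq Y,\qquad P(u)\leq Y^2.
\end{equation}
We first estimate $\phi$ and its short-range part
\[
\phi^\ell:=\big(|x|^{-\gamma}\min\{1,\ell/|x|\}\big)*|u|^2\leq\phi.
\]

\begin{lemma}\label{lem:pot}
There is $\beta\in(1+\kappa,3/2)$ such that, uniformly in $\ell\geq1$,
\begin{align*}
\|\phi\|_{d/\delta_0}&\preceq Y^{1-\eta},&\|\na\phi\|_{d/\delta_0}&\preceq Y^{2-\eta},\\
\|\phi^\ell\|_{d/\delta_1}&\preceq\ell^{(3-\gamma)/2}Y^{1-\eta},&\|\na\phi\|_{d/\delta_1}&\preceq Y^\beta.
\end{align*}
\end{lemma}
\begin{proof}
For $L\in2^\Z$, let $M_L:=\mathbf 1_{|x|\leq L}*|u|^2$. We claim that for $0<\delta\leq3/2$ and $0\leq s\leq\min\{2,3-\delta\}$,
\begin{equation}\label{ML}
\|M_L\|_{d/\delta}\preceq L^\delta\min\{(LY)^s,\,L^{\gamma/2}Y\},
\end{equation}
uniformly in $L$. Since $\delta+s\leq d$, Young's inequality and \eqref{uY} give
\[
\|M_L\|_{d/\delta}\lesssim L^{\delta+s}\|u\|_{[s/2]}^2\preceq L^\delta(LY)^s.
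\]
For the second bound, observe that
\[
\|M_L\|_\infty^2+L^{-d}\|M_L\|_2^2\lesssim\iint_{|y-y'|\leq2L}|u(y)|^2|u(y')|^2\,dy\,dy'\lesssim L^\gamma P(u),
\]
and interpolate, using $d/\delta\geq2$. This proves \eqref{ML}.

Now $\phi\lesssim\sum_LL^{-\gamma}M_L$ and $|\na\phi|\lesssim\sum_LL^{-\gamma-1}M_L$. Taking $\delta=\delta_0$ and $s\in\{0,1,2\}$, we find
\begin{align*}
\|\phi\|_{d/\delta_0}&\preceq\sum_LL^{\eta-1}\min\{1,LY\}\lesssim Y^{1-\eta},\\
\|\na\phi\|_{d/\delta_0}&\preceq\sum_LL^{\eta-2}\min\{1,(LY)^2\}\lesssim Y^{2-\eta}.
\end{align*}
Next take $\delta=\delta_1$ and $s=0$. A geometric mean of the two bounds in \eqref{ML} gives
\[
\|\phi^\ell\|_{d/\delta_1}\preceq Y^{1-\eta}\sum_L\min\{1,\ell/L\}L^{\frac{3-\gamma}2-\eta(1+\frac\gamma2)}\lesssim\ell^{(3-\gamma)/2}Y^{1-\eta},
\]
because the exponent of $L$ lies in $(0,1)$. Finally, take $\delta=\delta_1$ and $s=3/2$. With $\alpha_1=2\kappa+\eta>0$ and $\alpha_2=2-\gamma-\eta>0$, we obtain
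\[
\|\na\phi\|_{d/\delta_1}\preceq\sum_L\min\{L^{-\alpha_1}Y,\,L^{\alpha_2}Y^{3/2}\}\lesssim Y^\beta,\qquad\beta:=1+\frac{\alpha_1}{2(\alpha_1+\alpha_2)}.
\]
Since $\alpha_1+\alpha_2=(3-\gamma)/2<1$, we have $1+\kappa<\beta<3/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energyH}]
The calculation in Appendix \ref{appA} gives
\begin{equation}\label{incH}
E'\leq2(2-\gamma)tP(u)+C(I_1+I_2+I_3),
\end{equation}
where, with sums over $b\in\BB$,
\begin{gather*}
I_1:=t\sum\|\na\phi\cdot JW_b\|_2,\qquad I_2:=tQ^{1/2}\sum\|W_b\na\phi_b\|_2,\\
I_3:=Q^{1/2}\sum\|(\phi-\phi_b)JW_b\|_2.
\end{gather*}
For $t\geq1$, since $2-\gamma\leq1-\eta$, we have
\[
2(2-\gamma)tP(u)+\frac d{dt}(1+t)^{1-\eta}\leq(1-\eta)\frac Qt.
\]
For $t\leq1$, the left hand side is $\preceq tY^\gamma+1\lesssim t^{2-\gamma}Q/t$, by \eqref{PSob} and \eqref{uY}. In view of \eqref{Gron}, it remains to prove that $I_j\preceq m^\eta Q/t$ for $j=1,2,3$.

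We begin with $I_1$. By \eqref{hyp2}, Lemma \ref{lem:pot}, $R\leq D$ and \eqref{adm},
\[
I_1\preceq tY^{2-\eta}\jb t^{-\kappa}+tY^\beta\jb t^{\eta-1/2}
\leq\frac Qt\Big(t^\eta\jb t^{-\kappa}+t^{2-\beta}\jb t^{\eta-1/2}Q^{\beta/2-1}\Big).
\]
The first term in brackets is $O(m^\eta)$. The second is at most $t^{1/2}$ for $t\leq1$. For $t\geq1$ we use $Q\geq t^{1-\eta}$, and the resulting power of $t$ is at most
\[
\frac{1-\beta}2+\frac{3\eta}2\leq-\frac\kappa2+\frac{3\eta}2\leq-\eta.
\]

For $I_2$, \eqref{phibbound} and \eqref{hyp1} give
\[
I_2\preceq tQ^{1/2}\jb t^{-1-\gamma/2}\leq\frac Qt\,t^2\jb t^{-2-2\kappa+\eta/2}\lesssim m^\eta\frac Qt.
\]

It remains to treat $I_3$. For $|z|\leq1\leq\ell$ we have
\[
\big||x|^{-\gamma}-(\ell^2+|x-z|^2)^{-\gamma/2}\big|\lesssim|x|^{-\gamma}\min\{1,\ell/|x|\}.
\]
This is immediate for $|x|\leq2\ell$, and follows from the mean value theorem otherwise. Also, $\ell^{-\gamma}k_\ell(x-y)\leq\jb{x-y}^{-1}\lesssim D^{-4}\jb x$ when $|y|>D^4$. Consequently
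\[
|\phi-\phi_b|\lesssim\phi^\ell+D^{-4}\jb x.
\]
Using \eqref{hyp1}, \eqref{hyp2} and Lemma \ref{lem:pot}, we obtain, uniformly in $b$,
\[
\|(\phi-\phi_b)JW_b\|_2\preceq\Gamma_b\Big(Y^{1-\eta}D^{-\kappa}+Y^{1-\eta}\ell^{(3-\gamma)/2}RD^{-\delta_1}+D^{-2}\Big).
\]
By the choice of $\ell$ in \eqref{lengths},
\[
\ell^{(3-\gamma)/2}RD^{-\delta_1}=R^{(1+\gamma)/4}D^{\eta-\gamma/2}\leq D^{\eta-\kappa}.
\]
Summing over $b$ with \eqref{adm}, we conclude that
\[
I_3\preceq\frac Qt\big(t^\eta\jb t^{\eta-\kappa}+t\jb t^{-2}\big)\lesssim m^\eta\frac Qt.\qedhere
\]
\end{proof}

\subsection{The Power Nonlinearity}\label{sec:power}
Let $3/d<p<4/d$, so that $3/2<a<2$. Here the free evolution suffices. Set
\[
F_b:=\Ut f_b,\qquad F:=\sum_{b\in\BB}F_b,\qquad v:=u-F,\qquad w:=|v|+|F|.
\]
We have $p<1$ when $d\geq4$, and $1<p<4/3$ when $d=3$. Define
\[
(\iota,\vartheta,\delta_2):=
\begin{cases}
(0,\,0,\,a),&d\geq4,\\
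(1,\,1-1/p,\,3/2),&d=3.
\end{cases}
\]
Then $\vartheta<1/4$ and $\zeta:=\vartheta+\delta_2-3/2\in(0,1/2)$. Since $\|w\|_2\lesssim1$, H\"older's inequality gives
\begin{equation}\label{wp}
\|w^pz\|_2\lesssim P(w)^\vartheta\|z\|_{[\delta_2]}.
\end{equation}
For \eqref{NLS} we take $\eta:=\min\{\zeta/2,2-a\}$.

\begin{theorem}\label{thm:energyP}
Let $(\Gamma_b)$ be admissible. Suppose that for every $t>0$ and $b\in\BB$,
\begin{equation}\label{hypP}
\|F_b\|_\infty\leq\Gamma_bD^{-d/2},\qquad\|JF_b\|_{[\delta_2]}+\|xF_b\|_{[\delta_2]}\leq\Gamma_bD^{1-\delta_2}.
\end{equation}
Then $P(F)\preceq\jb t^{-a}$, and for all $t\geq0$,
\begin{equation}\label{boundP}
\|Jv\|_2^2+t^2P(w)\lesssim\jb t^{1-\eta}+t^2P(F).
\end{equation}
\end{theorem}
\begin{proof}
Summing \eqref{hypP} gives
\begin{equation}\label{Fsum}
P(F)\lesssim\|F\|_\infty^p\preceq\jb t^{-a},\qquad\|JF\|_{[\delta_2]}+\|xF\|_{[\delta_2]}\preceq\jb t^{1-\delta_2}.
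\end{equation}
With $g(z)=|z|^pz$, define
\[
H(v,F):=\frac2{p+2}|v|^{p+2}+2\iota\re\big(g(v)\bar F\big),\qquad E:=\|Jv\|_2^2+4t^2\int H(v,F)\,dx.
\]
Put $Q:=\max\{E,0\}+(1+t)^{1-\eta}$. By Young's inequality and \eqref{Fsum},
\begin{equation}\label{coercive}
\|Jv\|_2^2+t^2P(w)\lesssim Q+t^2P(F)\preceq Q.
\end{equation}
In Appendix \ref{appA} we show that
\begin{equation}\label{incP}
E'\leq4(2-a)t\int H+C\|F\|_\infty^p\big(\|Jv\|_2^2+t^2P(w)\big)+C\|Jv\|_2\|w^pJF\|_2.
\end{equation}

For $t\geq1$, the first term is at most $(2-a)\max\{E,0\}/t$, and $2-a\leq1-\eta$. For $t\leq1$ it is $\lesssim tP(w)\preceq t^{2-a}Q/t$, by \eqref{PSob} and \eqref{Sob}. The second term is $\preceq\jb t^{-a}Q\lesssim m^\eta Q/t$. By \eqref{wp}, the third is
\[
\preceq\frac Qt\,t^{1-2\vartheta}\jb t^{1-\delta_2}Q^{\vartheta-1/2}.
\]
The factor multiplying $Q/t$ is at most $t^{1/2}$ for $t\leq1$, and at most $t^{-\zeta+\eta/2}\leq t^{-\eta}$ for $t\geq1$. Thus \eqref{Gron} gives $Q\lesssim\jb t^{1-\eta}$, and \eqref{boundP} follows from \eqref{coercive}.
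\end{proof}

\section{Almost sure bounds for the linear waves}\label{sec:prob}
We now verify the hypotheses of the previous section. Our tool is Talagrand's concentration inequality \cite[Theorem 4.7]{LT}, which we state in moment form.

\begin{lemma}[Concentration]\label{lem:Tal}
Let $(e_\la)$ be a finite family in a normed space, and let $(X_\la)$ be independent uniform signs. There is an absolute constant $C$ such that for all $q\geq1$,
\[
\Big(\EE\Big\|\sum X_\la e_\la\Big\|^q\Big)^{1/q}\leq C\,\EE\Big\|\sum X_\la e_\la\Big\|+C\sqrt q\sup_{\|\theta\|_{\ell^2}\leq1}\Big\|\sum\theta_\la e_\la\Big\|.
\]
\end{lemma}

\subsection{Bounds for Fixed Operators}
\begin{lemma}\label{lem:flat}
For $f\in L^2$, the sequence $c_\la=\jb{\mathcal F^{-1}T_{X'}\mathcal Ff,\psi_\la}$ is almost surely flat.
\end{lemma}
\begin{proof}
The function $\mathcal F^{-1}\psi_\mu$ is $O(N_\mu^{-d/2})$ and is supported in $|x|\lesssim N_\mu$. It is therefore $O(\jb x^{-d/2})$, uniformly in $\mu$, and so
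\[
|\jb{\mathcal F^{-1}\psi_\mu,\psi_\la}|\lesssim(RN)^{-d/2},\qquad\la\in\Lambda_b.
\]
Thus $c_\la=\sum_\mu X'_\mu\jb{\hat f,\psi_\mu}\jb{\mathcal F^{-1}\psi_\mu,\psi_\la}$ is a Rademacher series of variance $O((RN)^{-d}\|f\|_2^2)$. By Hoeffding's inequality,
\[
\mathbb P\big(\sigma_b>\|f\|_2\log(2RN)\big)\lesssim(RN)^de^{-c\log^2(2RN)}.
\]
This is summable in $b$, and we conclude by the Borel--Cantelli lemma.
\end{proof}

From now on $(c_\la)$ is a fixed flat sequence, and only $X$ is random.

\begin{lemma}\label{lem:fixed}
Let $T$ be a deterministic linear operator with $\|Th\|_{b,d}\leq\|h\|_{b,d+1}$. For $\la\in\Lambda_b$, put $e_\la=c_\la\Ut T\psi_\la$. Then
\begin{align}
\sup_{\|\theta\|_{\ell^2}\leq1}\Big\|\sum\theta_\la e_\la\Big\|_{[\delta]}&\lesssim\sigma_bD^{-\delta}(RN)^{\delta-d/2},&&0\leq\delta\leq d/2,\label{weak}\\
\EE\|\Ut Tf_b\|_{[\delta]}&\lesssim_\delta\sigma_bD^{-\delta},&&0\leq\delta<d/2.\label{mean}
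\end{align}
\end{lemma}
\begin{proof}
The first bound follows from Lemma \ref{lem:block}, and holds for complex $\theta$. Let $S=(\sum|e_\la|^2)^{1/2}$. Taking $\delta=d/2$ in \eqref{weak} gives $\|S\|_\infty\lesssim\sigma_bD^{-d/2}$. Moreover $\|S\|_2^2\lesssim\sum_{\Lambda_b}|c_\la|^2\lesssim\sigma_b^2$. Hence $\|S\|_{[\delta]}\lesssim\sigma_bD^{-\delta}$, and Khintchine's inequality gives \eqref{mean}.
\end{proof}

\begin{proposition}\label{prop:free}
Almost surely, \eqref{hypP} holds for all $b$ and $t>0$ with an admissible family.
\end{proposition}
\begin{proof}
We have $JF_b=\Ut xf_b$ and $xF_b=\Ut(x-2it\na)f_b$. Apply Lemmas \ref{lem:Tal} and \ref{lem:fixed} to constant multiples of the operators $1$, $x/D$ and $(x-2it\na)/D$. For $\delta<d/2$, the $[\delta]$ norms of $F_b$, $JF_b/D$ and $xF_b/D$ are then $O_{q,\delta}(\sigma_bD^{-\delta})$ in $L^q_\omega$.

These functions have Fourier support in $|\xi|\lesssim N$, so $\|\cdot\|_\infty\lesssim N^\ep\|\cdot\|_{[d/2-\ep]}$ by Bernstein's inequality. The bound therefore extends to $\delta=d/2$ with a loss of $(ND)^\ep$. Thus the smallest $\Gamma_b(t)$ for which \eqref{hypP} holds satisfies \eqref{moments}, and Lemma \ref{lem:sum} applies.
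\end{proof}

\subsection{Bounds Uniform in the Potential}
\begin{theorem}\label{thm:uniform}
Let $d\geq3$, $1<\gamma<2$ and $A\geq1$. Almost surely there is an admissible family $(\Gamma_b)$ such that, for \emph{every} $\varrho\in\mathcal D_A$, the solutions of \eqref{Wb} satisfy \eqref{hyp1} and \eqref{hyp2} for all $b$ and $t>0$.
\end{theorem}
\begin{proof}
Fix $b$ and $t>0$. By Lemma \ref{lem:sum}, it suffices to construct a majorant $\Gamma_b(t)$ which does not involve $\varrho$ and satisfies \eqref{moments}.

\medskip\noindent
\emph{Step 1: elementary factors.}
For $s\geq0$ and $y\in\R^d$, put
\[
B_{s,y}:=e^{-is\Delta}\big(1-iR^{-1/2}k_{\ell(s)}(\cdot-y)\big)e^{is\Delta}.
\]
We claim that
\begin{equation}\label{Bnorm}
\|B_{s,y}h\|_{b,d+1}\leq(1+C/R)\|h\|_{b,d+1}.
\end{equation}
Since $k_\ell$ is real and bounded by $1$, the norm of $B_{s,y}$ on $L^2$ is at most $(1+1/R)^{1/2}$. Write $T[k]=e^{-is\Delta}ke^{is\Delta}$. Then
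\[
[\dd_j/N,T[k]]=N^{-1}T[\dd_jk],\qquad[x_j/R,T[k]]=2isR^{-1}T[\dd_jk].
\]
We have $|\dd^\alpha k_\ell|\lesssim\ell^{-|\alpha|}$, and \eqref{lengths} gives
\[
\frac1{N\ell(s)}\leq R^{-1/2},\qquad\frac s{R\ell(s)}\leq R^{-1/2}.
\]
Hence every iterated commutator of $B_{s,y}$ with between $1$ and $d+1$ of the operators $x_j/R$, $\dd_j/N$ has norm $O(1/R)$ on $L^2$. This proves \eqref{Bnorm}.

\medskip\noindent
\emph{Step 2: the propagator as an average.}
Given $\varrho\in\mathcal D_A$, define a measure $\nu$ on $\mathcal Z:=[0,t]\times\{|y|\leq D(t)^4\}$ by the density
\[
\nu(s,y):=R^{1/2}\ell(s)^{-\gamma}\mathbf 1_{|y|\leq D(s)^4}\,\varrho(s,y).
\]
This density is at most $A$, and the total mass satisfies
\begin{equation}\label{n0}
\nu(\mathcal Z)\leq AR^{\frac{1+\gamma}2}\int_0^\infty(R+s)^{-\gamma}\,ds=\frac A{\gamma-1}R^{1-2\kappa}=:n_0.
\end{equation}
By \eqref{phib} and \eqref{Wb}, the profile $h(s)=e^{-is\Delta}W_b(s)$ solves
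\[
h'(s)=\int(B_{s,y}-1)h(s)\,\nu(s,y)\,dy,\qquad h(0)=f_b.
\]
We remove the scalar term by an integrating factor and iterate. This gives
\[
h(t)=e^{-\nu(\mathcal Z)}\sum_{n\geq0}\frac1{n!}\int_{\mathcal Z^n}B_{\mathbf z}f_b\,d\nu^{\otimes n}(\mathbf z),
\]
where $B_{\mathbf z}$ is the product of $B_{z_1},\dots,B_{z_n}$ with later times on the left. The series converges in $\Sigma^{d+1}$ by \eqref{Bnorm}.

Adjoin to $\mathcal Z$ a point $*$ with $B_*=1$, and let $\mu$ be the probability measure on $\mathcal Z\cup\{*\}$ which equals $\nu/n_0$ on $\mathcal Z$. By the binomial theorem,
\begin{equation}\label{Poisson}
h(t)=\sum_{n\geq0}\pi_n\int B_{\mathbf z}f_b\,d\mu^{\otimes n}(\mathbf z),\qquad\pi_n:=e^{-n_0}\frac{n_0^n}{n!}.
\end{equation}
In this formula only $\mu$ depends on $\varrho$. The norm of $B_{\mathbf z}$ with respect to $\|\cdot\|_{b,d+1}$ is at most $e^{Cn/R}$. Since $1\leq n_0\lesssim R$,
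\begin{equation}\label{Poissonmom}
\sum_n\pi_ne^{2Cn/R}=\exp\big(n_0(e^{2C/R}-1)\big)\lesssim1,\qquad\sum_n\pi_n\frac{n+1}{n_0}\leq2.
\end{equation}
It follows that $\|h(t)\|_{b,d+1}\lesssim\sigma_b$. As $x_jJ_kW_b=\Ut(x_j-2it\dd_j)x_kh$, we obtain the deterministic bound
\begin{equation}\label{xJW}
\|\jb xJW_b\|_2\lesssim\sigma_bD^2.
\end{equation}

\medskip\noindent
\emph{Step 3: a single product.}
Define a norm on profiles by
\[
\|h\|_*:=D\|\Ut h\|_{[1]}+\inf_{Z^0+Z^1=\Ut xh}\Big(D^\kappa\|Z^0\|_{[\delta_0]}+R^{-1}D^{\delta_1}\|Z^1\|_{[\delta_1]}\Big).
\]
Fix an $n$-tuple $\mathbf z$. We apply Lemma \ref{lem:fixed} to $B_{\mathbf z}$ and $(x/R)B_{\mathbf z}$, after normalisation. Choosing $Z^0=0$ and using \eqref{mean}, we get
\[
\EE\|B_{\mathbf z}f_b\|_*\lesssim\sigma_be^{Cn/R}.
\]
Choosing instead $Z^1=0$ and using \eqref{weak}, we get, for $\|\theta\|_{\ell^2}\leq1$,
\begin{align*}
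\Big\|B_{\mathbf z}\sum_{\Lambda_b}\theta_\la c_\la\psi_\la\Big\|_*
&\lesssim\sigma_be^{Cn/R}\big((RN)^{1-d/2}+RD^{\kappa-\delta_0}(RN)^{\delta_0-d/2}\big)\\
&\lesssim\sigma_be^{Cn/R}R^{\kappa-1/2}.
\end{align*}
Here we used $d\geq3$, $D\geq R$ and $\kappa<\delta_0<1$. By \eqref{n0} we have $R^{\kappa-1/2}\sim n_0^{-1/2}$. Lemma \ref{lem:Tal} therefore yields
\begin{equation}\label{single}
\big(\EE\|B_{\mathbf z}f_b\|_*^q\big)^{1/q}\lesssim\sigma_be^{Cn/R}\big(1+\sqrt{q/n_0}\big),
\end{equation}
with a constant independent of $q$, $n$ and $\mathbf z$.

\medskip\noindent
\emph{Step 4: removing the dependence on $\varrho$.}
Let $\mu_0$ be the probability measure which gives mass $\frac12$ to $*$ and is uniform on $\mathcal Z$. Since $\nu/n_0$ has density at most $1$ and $t\leq D$, we have
\[
\mu\leq\Theta\mu_0,\qquad\Theta:=C_dD^{4d+1}\geq e.
\]
Put $q_n:=(n+1)\log\Theta$, so that $\Theta^{n/q_n}\leq e$. Apply Jensen's inequality with exponent $q_n$ to the $n$th term of \eqref{Poisson}. For every choice of signs and every $\varrho\in\mathcal D_A$, we find
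\begin{equation}\label{majorant}
\|h(t)\|_*\leq e\sum_n\pi_n\Big(\int\|B_{\mathbf z}f_b\|_*^{q_n}\,d\mu_0^{\otimes n}(\mathbf z)\Big)^{1/q_n}=:\widetilde\Gamma_b(t).
\end{equation}
The right hand side does not involve $\varrho$. For fixed $q\geq1$, monotonicity of Lebesgue norms on probability spaces and Fubini's theorem give
\[
\|\widetilde\Gamma_b(t)\|_{L^q_\omega}\leq e\sum_n\pi_n\sup_{\mathbf z}\big(\EE\|B_{\mathbf z}f_b\|_*^{q_n+q}\big)^{1/(q_n+q)}.
\]
By \eqref{single}, Cauchy--Schwarz and \eqref{Poissonmom}, this is
\[
\lesssim\sigma_b\sum_n\pi_ne^{Cn/R}\Big(1+\sqrt{\frac{q_n+q}{n_0}}\Big)\lesssim_q\sigma_b\sqrt{\log\Theta}\lesssim_\ep(ND)^\ep.
\]
Thus $\Gamma_b:=C(\widetilde\Gamma_b+\sigma_b)$ satisfies \eqref{moments}. For $C$ large, \eqref{xJW} and \eqref{majorant} give \eqref{hyp1} and \eqref{hyp2}.
\end{proof}

\section{Proof of the Main Results}\label{sec:proof}
By Lemma \ref{lem:flat} and Fubini's theorem, it suffices to prove Theorem \ref{thm3}. The wavelets are real, so complex conjugation preserves flatness, and we need only consider $t\to+\infty$. Fix signs for which the conclusion of Theorem \ref{thm:uniform}, respectively Proposition \ref{prop:free}, holds. Let $\BB_n$ be finite sets increasing to the set of all blocks, and let $u_n$ be the corresponding solutions. Then $u_n\to u$ in $C([0,T];L^2)$ for every $T$.

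\subsection{The Hartree Equation}
Theorem \ref{thm:uniform} applies to the density $\varrho$ built from $u_n$, with a family $(\Gamma_b)$ independent of $n$. Writing $u_n=W+v$, Theorem \ref{thm:energyH} gives
\[
t^{-2}\|Jv\|_2^2+P(u_n)\lesssim t^{-1-\eta},\qquad t\geq1.
\]
By \eqref{phibbound} and \eqref{hyp1}, the forcing $G=\sum_{\BB_n}\phi_bW_b$ satisfies $\|G\|_2\preceq\jb t^{-1-2\kappa}$. In particular $G\in L^1_tL^2_x$, so $\|W\|_2\lesssim1$. Then \eqref{PSob} gives $P(W)\preceq\jb t^{-\gamma}$. By \eqref{Pprop} and \eqref{tameint}, the hypotheses of Proposition \ref{prop:cond} hold uniformly in $n$. The estimate \eqref{Cauchy} passes to the limit, which proves scattering in $L^2$ with $c=\eta/2$.

Now suppose that $u(0)\in H^1$. By \eqref{uY} and Fatou's lemma, $\|u(t)\|_{[1]}\preceq t^{-1/2}$ for $t\geq1$. Let $\chi\in C_c^\infty(\R^d)$ equal $1$ near the origin, and put $S_K:=\na\big(1-\chi(-i\na/K)\big)$. The kernel of $\na\chi(-i\na/K)$, multiplied by $|x|$, is bounded in $L^1$ uniformly in $K$. Also $\|\phi(\cdot-z)-\phi\|_d\leq|z|\|\na\phi\|_d$. With the Hardy--Littlewood--Sobolev inequality, we obtain
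\[
\|[S_K,\phi]u\|_2\lesssim\|\na\phi\|_d\|u\|_{[1]}\lesssim\|u\|_{[\gamma/2]}^2\|u\|_{[1]}\preceq t^{-(1+\gamma)/2},
\]
uniformly in $K$. Since $\phi$ is real and $(i\dd_t+\Delta-\phi)S_Ku=[S_K,\phi]u$, it follows that
\[
\sup_{t\geq T}\|S_Ku(t)\|_2\leq\|S_Ku(T)\|_2+CT^{-\kappa}.
\]
This is arbitrarily small if we take first $T$ and then $K$ large. For fixed $K$, the function $\chi(-i\na/K)e^{-it\Delta}u(t)$ converges in $H^1$ by $L^2$ scattering. Hence $e^{-it\Delta}u(t)$ is Cauchy in $H^1$. \qed

\subsection{The Power Nonlinearity}
By Theorem \ref{thm:energyP}, Proposition \ref{prop:cond} applies to $u_n$ with $G=0$, uniformly in $n$. This proves scattering in $L^2$.

Suppose that $u(0)\in H^1$, and let $F=\Ut u(0)$ and $v=u-F$. The wavelet expansion of $u(0)$ converges in $H^1$, so \eqref{boundP} and \eqref{Fsum} pass to the limit. A free $H^1$ wave tends to zero in $L^{p+2}$, and therefore $\|Jv\|_2=o(t)$. With $V=\LL_tv$, we have
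\begin{equation}\label{xiV}
\xi V=\LL_t\big((2t)^{-1}Jv-i\na v\big)\in L^2.
\end{equation}

We test \eqref{lens} with $(|\xi|-K)_+^2V$, first truncating the weight to make it bounded. Since $\im(|u|^pu\bar v)=|u|^p\im(F\bar v)$, we find for $t\geq1$ that
\[
\frac d{dt}\|(|\xi|-K)_+V\|_2\lesssim t^{-2}\|Jv\|_2+t^{-1}\|w^pxF\|_2\preceq t^{-3/2},
\]
uniformly in $K$. Here we used \eqref{wp}, \eqref{boundP} and \eqref{Fsum}. Thus
\[
\sup_{t\geq T}\|(|\xi|-K)_+V(t)\|_2\leq\|(|\xi|-K)_+V(T)\|_2+CT^{-1/4}.
\]
Let $v_+$ be the $L^2$ limit of $e^{-it\Delta}v$. By \eqref{lens2} we have $V\to i^{-d/2}\hat v_+$ in $L^2$, and the last bound upgrades this to $\xi V\to i^{-d/2}\xi\hat v_+$ in $L^2$. Then \eqref{xiV} gives $\|\na v(t)\|_2\to\|\na v_+\|_2$. Hence $e^{-it\Delta}v\to v_+$ in $H^1$. \qed

\appendix
\section{Calculation of the energy increments \eqref{incH} and \eqref{incP}}\label{appA}
\begin{proof}[Proof of \eqref{incH}]
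Applying $J$ to the equations for $u$ and $W_b$ gives
\begin{align*}
(i\dd_t+\Delta-\phi)Ju&=2itu\na\phi,\\
(i\dd_t+\Delta-\phi)Jv&=2itu\na\phi+\sum_{b\in\BB}\big((\phi-\phi_b)JW_b-2itW_b\na\phi_b\big).
\end{align*}
Since $u,W_b\in C([0,\infty);\Sigma^1)$, the potential $\phi$ is bounded and the right hand sides are bounded in $L^2$, locally in time. Therefore
\begin{align*}
\frac d{dt}\big(\|Jv\|_2^2-\|Ju\|_2^2\big)={}&-2\im\int\overline{JW}\cdot2itu\na\phi\\
&+2\im\sum_{b\in\BB}\int\overline{Jv}\cdot\big((\phi-\phi_b)JW_b-2itW_b\na\phi_b\big).
\end{align*}
Add \eqref{pc} and apply Cauchy--Schwarz, using $\|u\|_2\lesssim1$ and $\|Jv\|_2\leq Q^{1/2}$.
\end{proof}

\begin{proof}[Proof of \eqref{incP}]
Put $V=\LL_tv$, $\Phi=\LL_tF$ and $\tau=(2t)^{2-a}$. By \eqref{lens},
\[
4t^2\dd_tV=i\Delta V-i\tau g(V+\Phi),\qquad4t^2\dd_t\Phi=i\Delta\Phi,
\]
and $E=\|\na V\|_2^2+\tau\int H(V,\Phi)$. Let $g'$ denote the real differential of $g$, which is symmetric, and set
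\[
g_1:=g(V)+\iota g'(V)\Phi,\qquad g_2:=g(V+\Phi)-g_1.
\]
The real gradients of $H$ with respect to $V$ and $\Phi$ are $2g_1$ and $2\iota g(V)$. For $t>0$ we have $V\in C_tH^2\cap C^1_tL^2$, and $H^2\subset L^{2p+2}$, so we may differentiate $E$. With $(z,z'):=\re\int z\bar z'$, the result is
\begin{equation}\label{identityP}
E'=\tau'\int H-2(2t)^{-a}\Big[(\na V,i\na g_2)+\iota(\na g(V),i\na\Phi)+\tau(g_1,ig_2)\Big].
\end{equation}

If $\iota=0$, then $g'$ is H\"older continuous of order $p$. If $\iota=1$, then $g''$ is H\"older continuous of order $p-1$. In both cases, the differential of $g_2$ with respect to $V$ is $O(|\Phi|^p)$. Its differential with respect to $\Phi$ is $O((|V|+|\Phi|)^p)$, and $g_2=g(\Phi)$ when $V=0$. Hence
\begin{gather*}
|\na g_2|\lesssim|\Phi|^p|\na V|+(|V|+|\Phi|)^p|\na\Phi|,\\
|g_1||g_2|\lesssim|\Phi|^p(|V|+|\Phi|)^{p+2},\qquad|\na g(V)|\lesssim|V|^p|\na V|.
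\end{gather*}
Inserting these bounds in \eqref{identityP} and returning to the variable $x$ gives \eqref{incP}.
\end{proof}

\section{Justification of \eqref{equiv}}\label{appB}
The characterisation $\|f\|_{H^1}^2\sim\sum N_\la^2|\jb{f,\psi_\la}|^2$ from \cite{Mey} shows that $T_X$ is bounded on $H^1$, uniformly in the signs.

Let $\mathsf x_j$ be the diagonal operator $\mathsf x_j\psi_\la=(x_\la)_j\psi_\la$, which commutes with $T_X$. We have
\[
|(x_j-\mathsf x_j)\psi_\la|\lesssim N^{-1}N^{d/2}\jb{Nx-k}^{-d-1}.
\]
As in Lemma \ref{lem:block}, the operator $x_j-\mathsf x_j$ has norm $O(1/N)$ on the span of the wavelets with $N_\la=N$. Summing over $N$, it is bounded on $L^2$. So $[x_j,T_X]$ is bounded on $L^2$, and $T_X$ is bounded on $L^2(\jb x^2dx)$.

By interpolation, $T_X$ is bounded on $H^s$ and on $L^2(\jb x^{2s}dx)$ for $0\leq s\leq1$. The Fourier transform exchanges these two spaces, so the same is true of $\mathcal F^{-1}T_{X'}\mathcal F$. Both operators are involutions, and \eqref{equiv} follows.

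\end{document}
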